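# Globalization of geometric partial comodules without flatness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saracco and Vercruysse proved that every geometric partial comodule over a flat coalgebra $H$ in an abelian monoidal category is globalizable. We replace flatness by the condition that every epimorphism of $H$-comodules is the cokernel of its kernel. This condition is strictly weaker, and under a mild hypothesis it is also necessary. Our main theorem then solves the globalization problem for all coalgebras with bounded torsion over a Dedekind domain. All geometric partial comodules are globalizable if and only if the maps in the towers of coalgebras $H/(\mathfrak pH+H[\mathfrak p^j])$ are faithfully coflat. In particular, globalization holds for every finite group scheme over $\mathbb Z$, flat or not, and fails for an explicit closed subgroup scheme of $SL_2$. Finally, globalization holds for all coalgebras over a commutative ring exactly when the ring is von Neumann regular.

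## 1. Introduction

### Previous results

Geometric partial comodules over a coalgebra in a monoidal category were introduced by Hu and Vercruysse [HV]. Saracco and Vercruysse showed that a given geometric partial comodule is globalizable if and only if a certain equalizer of comodules exists and a certain square is a pushout [SV1, Theorem 3.5]. They found non-globalizable examples in the non-additive categories of algebras and $\mathsf{Top}^{\mathrm{op}}$ [SV1, SV2]. In the linear setting, the best result known to us is the following.

> **Theorem** [SV3, Theorem 3.5]. Let $H$ be a coalgebra in an abelian monoidal category. If $-\otimes H$ is left exact, then every geometric partial $H$-comodule is globalizable.

For non-flat $H$, [SV3, Corollary 3.3] gives a sufficient condition for an individual partial comodule, which compares the equalizer above with the equalizer in the base category. We know of no criterion in terms of the structure of a non-flat $H$, and of no earlier example showing that flatness cannot simply be deleted. Calderón and Pinedo [CP] recently proved a globalization theorem in abelian categories without exactness of the tensor product. It concerns a different notion, namely enveloping actions of partial Hopf actions on algebras.

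### New results

All comodules are right comodules, and $\mathsf{Com}^H$ is their category. An epimorphism of $\mathsf{Com}^H$ is *normal* if it has a kernel in $\mathsf{Com}^H$ and is the cokernel of that kernel. We call $\mathsf{Com}^H$ *conormal* if all its epimorphisms are normal. We say that $H$ has the *globalization property* if every geometric partial $H$-comodule is globalizable.

**Theorem A.** *Let $(\mathcal C,\otimes,\mathbb I)$ be an additive monoidal category with cokernels, and let $H$ be any coalgebra in $\mathcal C$.*

*(a) If $\mathsf{Com}^H$ is conormal, in particular if it is abelian, then $H$ has the globalization property.*

*(b) Suppose there are morphisms $h:\mathbb I\to H$ and $\lambda:H\to\mathbb I$ in $\mathcal C$ with $\varepsilon h=0$ and $\lambda h=1$. If $H$ has the globalization property, then $\mathsf{Com}^H$ is conormal.*

The comodules over a left flat coalgebra in an abelian category form an abelian category [SV3, Proposition 3.4]. So (a) contains the theorem above.

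The main work of the paper is to decide when the condition holds. Let $k$ be a Dedekind domain, $H$ a $k$-coalgebra and $\mathfrak p$ a nonzero prime. Write $H[\mathfrak p^j]$ for the submodule of elements killed by $\mathfrak p^j$, and put
$$C_j=C_j(\mathfrak p)=H/(\mathfrak pH+H[\mathfrak p^j])\qquad(j\ge0).$$
By Lemma 3.2 these are coalgebras over the field $k/\mathfrak p$, and they form a tower
$$H/\mathfrak pH=C_0\twoheadrightarrow C_1\twoheadrightarrow C_2\twoheadrightarrow\cdots .$$
A map $C\to D$ of coalgebras over a field is *faithfully coflat* if the cotensor functor $-\,\square_DC$ is exact and faithful. We say that $H$ has *bounded torsion* if some nonzero ideal kills its torsion submodule. This covers flat coalgebras, module-finite coalgebras and noetherian Hopf algebras.

**Theorem B.** *Let $H$ be a coalgebra with bounded torsion over a Dedekind domain. The following are equivalent.*

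1. *$H$ has the globalization property.*
2. *$\mathsf{Com}^H$ is conormal.*
3. *$C_j(\mathfrak p)\to C_{j+1}(\mathfrak p)$ is faithfully coflat for all nonzero primes $\mathfrak p$ and all $j\ge0$.*

If $H$ is flat, all the maps in (3) are identities.

**Corollary C.** *Let $k$ be a Dedekind domain.*

*(a) Every Hopf $k$-algebra that is finitely generated as a $k$-module has the globalization property.*

*(b) Every cocommutative Hopf $k$-algebra with bounded torsion has the globalization property.*

*(c) Let $G$ be an affine group scheme of finite type over $k$, let $H=\mathcal O(G)$, and put $G_j(\mathfrak p)=\operatorname{Spec}C_j(\mathfrak p)$. Then $H$ has the globalization property if and only if all the quotients $G_j(\mathfrak p)/G_{j+1}(\mathfrak p)$ are affine.*

Already in (a), the category $\mathsf{Com}^H$ need not be abelian (Example 6.2). Our last result marks the limits of these theorems.

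**Theorem D.** *(a) A commutative ring $k$ is von Neumann regular if and only if all $k$-coalgebras have the globalization property.*

*(b) The implication (3)⇒(1) of Theorem B fails over $\mathbb Z$ if the bounded torsion hypothesis is omitted.*

## 2. Additive categories: proof of Theorem A

Let $\mathcal C$ be as in Theorem A, with $\otimes$ additive in each variable. (Part (a) uses only the additivity of $-\otimes H$.) Write $\varepsilon_X=X\otimes\varepsilon$ and $\Delta_X=X\otimes\Delta$.

The category $\mathsf{Com}^H$ is additive. The forgetful functor to $\mathcal C$ creates colimits, and it preserves and reflects epimorphisms. For a comodule $Y$, morphisms $p:Y\to X$ in $\mathcal C$ correspond bijectively to colinear morphisms
$$\hat p=(p\otimes H)\delta_Y:Y\to X\otimes H,$$
and $p=\varepsilon_X\hat p$.

We recall the definitions from [HV, SV1]. A *geometric partial comodule* is a cospan $X\xrightarrow{\rho}Q\xleftarrow{\pi}X\otimes H$, with $\pi$ epic, satisfying two axioms. (The object $Q$ is usually written $X\bullet H$.)

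- **(P1)** There is $\tau:Q\to X$ with $\tau\rho=1$ and $\tau\pi=\varepsilon_X$.
- **(P2)** Let $Q\xrightarrow{a_i}P_i\xleftarrow{b_i}Q\otimes H$ be the pushout of $\pi$ with $\rho\otimes H$ for $i=1$, and with $(\pi\otimes H)\Delta_X$ for $i=2$. There is an isomorphism $\theta:P_2\to P_1$ with $\theta b_2=b_1$ and $\theta a_2\rho=a_1\rho$.

A *globalization* is a comodule $Y$ with a morphism $p:Y\to X$ in $\mathcal C$ satisfying three conditions.

- **(G1)** $\pi\hat p=\rho p$.
- **(G2)** Every pair $(Y',p')$ satisfying (G1) factors through $p$ by a unique colinear morphism $Y'\to Y$.
- **(G3)** The square in (G1) is a pushout in $\mathcal C$.

The next proposition reformulates [SV3, Proposition 3.2] and [SV1, Theorem 3.5] in a form that needs only additivity.

**Proposition 2.1.** *Up to isomorphism, the geometric partial comodule structures on $X$ are exactly the cospans*
$$Q=X\oplus N,\qquad \rho=\binom10,\qquad \pi=\binom{\varepsilon_X}{q},$$
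*where $q:X\otimes H\to N$ is a morphism of comodules such that $\pi$ is epic. Such a partial comodule is globalizable if and only if the epimorphism $q$ is normal. Its globalization is then the kernel of $q$ in $\mathsf{Com}^H$.*

*Proof.* Since $\mathcal C$ has cokernels, (P1) says exactly that the cospan has the displayed form for some morphism $q$ of $\mathcal C$. This $q$ is epic because $\pi$ is.

Put $\hat q=(q\otimes H)\Delta_X$. Then $\rho\otimes H=\binom10$ and $(\pi\otimes H)\Delta_X=\binom1{\hat q}$. So we may take $P_1=P_2=Q\oplus(N\otimes H)$, with
$$a_1=a_2=\binom10,\qquad b_1=\begin{pmatrix}\pi&0\\0&1\end{pmatrix},\qquad b_2=\begin{pmatrix}\pi&0\\-\hat q&1\end{pmatrix}.$$
As $\pi$ is epic, $\theta b_2=b_1$ holds exactly when
$$\theta=\begin{pmatrix}1&0\\ \beta&1\end{pmatrix}\quad\text{with}\quad\beta\pi=\hat q.$$
Such a $\theta$ is invertible, and $\theta a_2\rho=a_1\rho$ means $\beta\rho=0$. Thus (P2) says that $\hat q=\delta_Nq$ for some $\delta_N:N\to N\otimes H$. Since $q$ is epic, any such $\delta_N$ is coassociative and counital. This proves the first assertion.

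Condition (G1) reads $q\hat p=0$. Hence (G1) and (G2) together say that $\hat p$ is a kernel of $q$ in $\mathsf{Com}^H$.

A pair $(u:X\to Z,\ v:X\otimes H\to Z)$ satisfies $up=v\hat p$ exactly when $(v-u\varepsilon_X)\hat p=0$. It is induced by $(u,w):X\oplus N\to Z$ exactly when $v-u\varepsilon_X=wq$. So (G3) says that $q$ is the cokernel of $\hat p$ in $\mathcal C$, or equivalently in $\mathsf{Com}^H$. ∎

**Proof of Theorem A.** Part (a) follows from Proposition 2.1.

For (b), let $f:M\to N$ be an epimorphism of comodules. Let $X=M\otimes H$, with coaction $\delta_X=\Delta_M$. Define
$$i=(M\otimes h\otimes H)\delta_M:M\to X\otimes H,\qquad r=M\otimes\lambda\otimes\varepsilon-M\otimes\varepsilon\otimes\lambda:X\otimes H\to M.$$
Then $i$ is colinear, $ri=1$, $r\delta_X=0$ and $\varepsilon_X\delta_X=1$. Hence the colinear morphism $\iota=(\delta_X,i):X\oplus M\to X\otimes H$ is a split monomorphism in $\mathcal C$.

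Let $q:X\otimes H\to N'$ be the pushout of $f'=(0,f):X\oplus M\to N$ along $\iota$. In $\mathcal C$ we can write
$$X\otimes H=(X\oplus M)\oplus B,\qquad q=f'\oplus1_B.$$
Since $q$ is epic, $q\delta_X=0$ and $\varepsilon_X\delta_X=1$, the morphism $\binom{\varepsilon_X}q$ is epic. By Proposition 2.1 and the globalization property, $q$ is normal.

The kernel of $q$ has the form $\iota\kappa'$ for some $\kappa':Y'\to X\oplus M$, and $\kappa'$ is colinear because $\iota\otimes H$ is split monic. It follows that $\kappa'$ is a kernel of $f'$ and that $f'$ is the cokernel of $\kappa'$.

The inclusion $X\to X\oplus M$ factors through $\kappa'$. Hence $Y'=X\oplus Y$ as comodules and $\kappa'=1_X\oplus\kappa$ for some $\kappa:Y\to M$. Then $\kappa$ is a kernel of $f$, and $f$ is its cokernel. ∎

## 3. Preliminaries over a commutative ring

From now on $H$ is a coalgebra over a commutative ring $k$. We write $\otimes=\otimes_k$ and $H^n=H^{\otimes n}$. The word *kernel* now means the kernel of the underlying linear map, unless we say otherwise.

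A submodule $T$ of a comodule $M$ is *invariant* if $\delta_M(T)$ lies in the image of $T\otimes H\to M\otimes H$. By right exactness of $\otimes$, the invariant submodules are exactly the kernels of colinear surjections. We call $T$ *realizable* if it is the image of a colinear map $Y\to M$.

**Lemma 3.1.** *A colinear surjection is normal if and only if its kernel is realizable.*

*Proof.* The category $\mathsf{Com}^H$ is complete for every $k$-coalgebra $H$ [W]. So a colinear surjection $M\to M/T$ has a categorical kernel $\kappa$. The surjection is normal exactly when $\operatorname{im}\kappa=T$. Finally, every colinear map into $M$ with image in $T$ factors through $\kappa$. ∎

### The cobar differential

Let $M$ be a module with a linear map $\delta:M\to M\otimes H$, and let $Z$ be a comodule. For a linear map $u:Z\to M\otimes H^n$ put
$$du=(\delta\otimes H^n)u+\sum_{i=1}^n(-1)^i\Delta_iu+(-1)^{n+1}(u\otimes H)\delta_Z,\tag{3.1}$$
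where $\Delta_i$ applies $\Delta$ to the $i$-th factor $H$. Let
$$\omega=(\delta\otimes H)\delta-\Delta_1\delta:M\to M\otimes H^2.$$
In the usual cancellation proving $d^2=0$, only one pair of terms uses the coassociativity of $\delta$. Hence
$$d(du)=(\omega\otimes H^n)u.\tag{3.2}$$
We have $d(us)=(du)s$ for colinear $s:Z'\to Z$. If $\delta$ is a coaction, a map $u:Z\to M$ is colinear exactly when $du=0$.

For comodules $W,K$ over a coalgebra $D$ over a field, the complex $(\operatorname{Hom}(W,K\otimes D^\bullet),d)$ computes $\operatorname{Ext}^\bullet_D(W,K)$, naturally in $W$. It comes from the standard injective resolution of $K$; see [D].

### The torsion tower

Let $k$ be a Dedekind domain and $\mathfrak p$ a nonzero prime. For a module $X$ put
$$S_jX=X/X[\mathfrak p^j],\qquad \operatorname{gr}^jX=\mathfrak p^jX/\mathfrak p^{j+1}X,\qquad \bar X=X/\mathfrak pX.$$

**Lemma 3.2.** *For all modules $X,X'$, the natural maps*
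$$S_jX\otimes S_jX'\to S_j(X\otimes X'),\qquad \mathfrak p^jX\otimes S_jX'\to\mathfrak p^j(X\otimes X')$$
*are isomorphisms. Consequently $S_jH$ is a quotient coalgebra of $H$, and $C_j=\overline{S_jH}$ is a quotient coalgebra of $C_0$. Moreover, the map $\mathfrak p^jX\otimes H^n\to X\otimes H^n$ induces natural isomorphisms*
$$\mathfrak p^jX\otimes(S_jH)^n\cong\mathfrak p^j(X\otimes H^n),\qquad \operatorname{gr}^jX\otimes C_j^n\cong\operatorname{gr}^j(X\otimes H^n).\tag{3.3}$$

*Proof.* All constructions commute with localization, and the claim is trivial away from $\mathfrak p$. So let $k$ be a discrete valuation ring with uniformizer $p$. Multiplication by $p^j$ gives $S_jX\cong p^jX$, which identifies the two maps.

Both sides commute with filtered colimits and direct sums. So we may take $X=k/p^a$ and $X'=k/p^b$, allowing the exponent $\infty$ with $p^\infty=0$. Both sides of the first map are then $k/p^c$ with $c=\max(\min(a,b)-j,0)$, and the map preserves the generator.

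Thus $S_j$ preserves tensor products, and $S_jk=k$. The remaining statements follow. ∎

We identify $C_0$-comodules with $H$-comodules killed by $\mathfrak p$.

### Faithful coflatness as a lifting property

**Lemma 3.3.** *A map $C\to D$ of coalgebras over a field is faithfully coflat if and only if the following holds.*

**(L)** *For every $C$-comodule $W$ and every surjection of $D$-comodules $\alpha:V\to W$, there are a $C$-comodule $W'$ and a $D$-colinear surjection $g:W'\to V$ such that $\alpha g$ is $C$-colinear.*

*In that case, let $W$ be a $C$-comodule, $K$ a $D$-comodule and $n\ge1$. Then each class in $\operatorname{Ext}^n_D(W,K)$ vanishes after pullback along some surjection of $C$-comodules $W'\to W$.*

*Proof.* The functor $E=-\,\square_DC$ is right adjoint to corestriction. So it is left exact, and it is faithful exactly when all counits $EV\to V$ are surjective.

Suppose $E$ is exact and faithful. Let $W'=EV\times_{EW}W$, formed with the unit $W\to EW$, and let $g$ be the composite $W'\to EV\to V$. Then $\alpha g$ is the projection $W'\to W$, which is $C$-colinear and surjective. Its kernel is $E(\ker\alpha)$, which $g$ maps onto $\ker\alpha$. So $g$ is surjective.

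Conversely, assume (L). Taking $W=0$ shows that every $D$-comodule $V$ is a quotient of a $C$-comodule. The quotient map factors through $EV\to V$, so $E$ is faithful.

Now let $V_1\to V_2$ be a surjection of $D$-comodules. Apply (L) to $W=EV_2$ and $V=V_1\times_{V_2}W$. By adjunction, the $C$-colinear surjection $W'\to EV_2$ factors through $EV_1$. So $E$ is exact.

Finally, represent an Ext class by a Yoneda extension. It vanishes after pullback along the last map $V\to W$ of that extension. Apply (L) to this map. ∎

## 4. Theorem B: sufficiency

In this section $k$ is a Dedekind domain, and $H$ has bounded torsion and satisfies (3). We prove (2), that is, that every invariant submodule is realizable.

The method is Hochschild-style obstruction theory. The obstructions need not vanish, but we show that they die after passing to a comodule that surjects onto the given one.

In §§4.1–4.2 we fix $\mathfrak p$ and an integer $e$ such that $\mathfrak p^e$ kills the $\mathfrak p$-primary torsion of $H$. Each composite $C_0\to C_j$ is faithfully coflat.

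### 4.1. Killing cocycles

Let $q:M\to N$ be a linear surjection onto a comodule $N$, with kernel $T$ killed by $\mathfrak p$. Let $\delta:M\to M\otimes H$ be linear with $(q\otimes H)\delta=\delta_Nq$. Assume one of the following:

- **(I)** $\delta$ is a coaction;
- **(II)** $T\subseteq\mathfrak pM$.

Put $L^n=\ker(q\otimes H^n)$. This is the image of $T\otimes H^n$, so it is killed by $\mathfrak p$, and $L^0=T$. Filter it by
$$F^jL^n=L^n\cap\mathfrak p^j(M\otimes H^n)\quad(0\le j\le e),\qquad F^{e+1}L^n=0.$$
Put $K_j=F^jT/F^{j+1}T$ for $0\le j\le e$.

**Lemma 4.1.** *Let $W$ be a $C_0$-comodule.*

*(a) Formula (3.1) makes each $\operatorname{Hom}(W,F^jL^\bullet)$ a complex. The map $\delta$ makes $K_j$ a $C_j$-comodule, and the $j$-th graded piece of $\operatorname{Hom}(W,L^\bullet)$ is the cobar complex $\operatorname{Hom}(W,K_j\otimes C_j^\bullet)$.*

*(b) Let $n\ge1$ and let $c:W\to F^jL^n$ be a cocycle. There are a surjection of $C_0$-comodules $s:W'\to W$ and a linear map $u:W'\to F^jL^{n-1}$ with $cs=du$.*

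*Proof.* (a) If $u$ has values in $F^jL^n$, then each term of (3.1) has values in $F^jL^{n+1}$.

In case (II), the maps $\omega$ and $\varepsilon_M\delta-1$ have values in $L^2$ and $T$ respectively, because $N$ is a comodule. So these maps are killed by $\mathfrak p$, while $L^n\subseteq\mathfrak p(M\otimes H^n)$. Hence in both cases
$$(\omega\otimes H^n)|_{L^n}=0,\qquad(\varepsilon_M\delta-1)|_T=0.\tag{4.1}$$
By (3.2), $d^2=0$.

We claim that the natural map $F^jT\otimes H^n\to F^jL^n$ induces an isomorphism
$$K_j\otimes C_j^n\cong F^jL^n/F^{j+1}L^n.\tag{4.2}$$
For $j\le e$ we have exact sequences
$$0\to F^jL^n\to\mathfrak p^j(M\otimes H^n)\to\mathfrak p^j(N\otimes H^n)\to0.$$

If $j<e$, the snake lemma and (3.3) identify $F^jL^n/F^{j+1}L^n$ with the kernel of $\operatorname{gr}^jM\otimes C_j^n\to\operatorname{gr}^jN\otimes C_j^n$. These are tensor products of vector spaces, so the kernel is $K_j\otimes C_j^n$.

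If $j=e$, then (3.3) identifies $F^eL^n$ with the image of
$$K_e\otimes C_e^n=F^eT\otimes(S_eH)^n\longrightarrow\mathfrak p^eM\otimes(S_eH)^n.$$
This map is injective, because its source is killed by $\mathfrak p$ and $(S_eH)_{\mathfrak p}$ is torsion-free, hence flat. This proves (4.2).

Thus $\delta:F^jT\to F^jL^1$ induces a map $\delta_j:K_j\to K_j\otimes C_j$. Evaluating on elementary tensors shows that, under (4.2):

- $\delta\otimes H^n$ induces $\delta_j\otimes C_j^n$;
- $\Delta_i$ and $\varepsilon_M$ induce the corresponding maps for $C_j$;
- if $u$ induces $\bar u:W\to K_j\otimes C_j^n$, then $u\otimes H$ induces $\bar u\otimes C_j$.

By (4.1), $\delta_j$ is a coaction. Since $\operatorname{Hom}(W,-)$ is exact on vector spaces, (a) follows.

(b) We use descending induction on $j$. The case $j=e+1$ is trivial. For $j\le e$, part (a) shows that $c$ defines a class in $\operatorname{Ext}^n_{C_j}(W,K_j)$. By Lemma 3.3, this class is killed by a surjection of $C_0$-comodules $s_1:W_1\to W$. So there is $u_1:W_1\to F^jL^{n-1}$ such that the cocycle $cs_1-du_1$ has values in $F^{j+1}L^n$. Apply the induction hypothesis to this cocycle. ∎

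We will use the surjections from (b) through the following construction. Let $P$ be a module, $s:W\to\bar P$ a surjection of $k/\mathfrak p$-vector spaces, and $Y=P\times_{\bar P}W$. Both projections from $Y$ are surjective. Since $s$ has a linear section, the sequence $0\to Y\to P\oplus W\to\bar P\to0$ is split exact. Therefore
$$Y\otimes H^n=(P\otimes H^n)\times_{\bar P\otimes H^n}(W\otimes H^n).\tag{4.3}$$
In particular, if $P$ and $W$ are comodules and $s$ is colinear, then $Y$ is a comodule and both projections are colinear.

### 4.2. Linear lifting

Say that a linear map $z:P\to Z$ has property $(\ast)$ if the following holds. For every linear surjection $M\to N$ with kernel killed by $\mathfrak p$, and every linear $f:Z\to N$, the map $fz$ lifts linearly to $M$. This property is preserved under precomposition with any linear map.

**Proposition 4.2.** *For every comodule $Z$ there is a colinear surjection $Y\to Z$ with property $(\ast)$.*

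*Proof.* **Step 1: a module with property $(\ast)$.** Write $Z=A/A'$ with $A$ free, and put $P_0=A/\mathfrak pA'$. Then $P_0\to Z$ has $(\ast)$. Indeed, a lift $A\to M$ sends $A'$ into the kernel of $M\to N$, so it kills $\mathfrak pA'$.

The kernel $T_0$ of $P_0\to Z$ is a vector space over $k/\mathfrak p$. Write $T_0=T\oplus V$ with $T=T_0\cap\mathfrak pP_0$. Since $V\to\bar P_0$ is injective, there is a retraction $P_0\to V$. Let $P$ be its kernel, so that $P_0=P\oplus V$ and $\mathfrak pP_0=\mathfrak pP$. Then $z:P\to Z$ is surjective, has $(\ast)$, and has kernel $T\subseteq\mathfrak pP$. In particular $\bar P=\bar Z$.

**Step 2: the obstruction.** Apply $(\ast)$ to $z\otimes H$ and $\delta_Z$. This gives a linear map $\delta:P\to P\otimes H$ with $(z\otimes H)\delta=\delta_Zz$. We are in case (II) of §4.1, with $q=z$.

The defect $\omega:P\to L^2$ factors through a map $\bar\omega:\bar Z\to L^2$. Expanding $\omega$ and using the coassociativity of $\Delta$ gives
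$$(\delta\otimes H^2)\omega-\Delta_1\omega+\Delta_2\omega-(\omega\otimes H)\delta=0.$$
This says that $d\bar\omega=0$. By Lemma 4.1(b), there are a surjection of $C_0$-comodules $s:W\to\bar Z$ and a map $u:W\to L^1$ with $\bar\omega s=du$.

**Step 3: the comodule.** Let $Y=P\times_{\bar Z}W$, with projections $a:Y\to P$ and $b:Y\to W$. Since $(z\otimes H)u=0$, formula (4.3) lets us define
$$\gamma=(\delta a-ub,\ \delta_Wb):Y\to Y\otimes H.$$
Consider $(\gamma\otimes H)\gamma-\Delta_1\gamma$. Its component in $W\otimes H^2$ is zero. Its component in $P\otimes H^2$ is
$$(\delta\otimes H)(\delta a-ub)-(u\otimes H)\delta_Wb-\Delta_1(\delta a-ub)=\omega a-(du)b=(\bar\omega s-du)b=0.$$
So $\gamma$ is coassociative. Moreover, $b$ and $za$ intertwine $\gamma$ with $\delta_W$ and $\delta_Z$ respectively.

It remains to check the counit. By coassociativity, $\varepsilon_Y\gamma$ is idempotent, and hence so is $\nu=1-\varepsilon_Y\gamma$. We have $b\nu=0$ and $za\nu=0$, so $\operatorname{im}\nu\subseteq T\times0$. In particular $\nu$ kills $\mathfrak pY$. On the other hand $T\times0\subseteq\mathfrak pP\times0=\mathfrak pY$. Thus $\nu=\nu^2=0$.

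So $(Y,\gamma)$ is a comodule, and $za:Y\to Z$ is the required surjection. ∎

### 4.3. Kernels killed by a nonzero ideal

**Proposition 4.3.** *Let $q:M\to N$ be a colinear surjection whose kernel $T$ is killed by a nonzero ideal $\mathfrak a$.*

*(i) $T$ is realizable.*

*(ii) For every colinear $f:Z\to N$ there is a colinear surjection $Y\to Z$ such that the composite $Y\to N$ lifts to a colinear map $Y\to M$.*

*Proof.* First let $\mathfrak a=\mathfrak p$ be prime. We are in case (I) of §4.1.

(i) Fix $0\le j\le e$. By (L) for $C_0\to C_j$, applied to $K_j\to0$, there are a $C_0$-comodule $W$ and a $C_j$-colinear surjection $W\to K_j$. Lift it to a linear map $v:W\to F^jT$. By Lemma 4.1(a), the cocycle $dv$ has values in $F^{j+1}L^1$.

Lemma 4.1(b) gives a colinear surjection $s:W'\to W$ and a map $u:W'\to F^{j+1}T$ with $(dv)s=du$. Then $vs-u:W'\to M$ is colinear. Its image lies in $F^jT$ and maps onto $K_j$. The sum of these maps over $j=0,\dots,e$ has image $T$.

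(ii) By Proposition 4.2 we may assume that $f$ has a linear lift $v:Z\to M$. The cocycle $dv$ has values in $L^1$, so it factors through a cocycle $c:\bar Z\to L^1$. By Lemma 4.1(b), we have $cs=du$ for a surjection of $C_0$-comodules $s:W\to\bar Z$ and a map $u:W\to T$.

By (4.3), $Y=Z\times_{\bar Z}W$ is a comodule, with colinear surjections $a:Y\to Z$ and $b:Y\to W$. The map $va-ub:Y\to M$ lifts $fa$. It is colinear because
$$d(va-ub)=(cs-du)b=0.$$

For general $\mathfrak a$ we use induction on the number of its prime factors. The case $\mathfrak a=k$ is trivial. Write $\mathfrak a=\mathfrak p\mathfrak b$. The submodule $\mathfrak pT$ is invariant, so $q$ factors into colinear surjections
$$M\to M/\mathfrak pT\to N,$$
whose kernels are killed by $\mathfrak b$ and $\mathfrak p$ respectively. Lifting twice gives (ii).

For (i), choose a colinear map $Z\to M/\mathfrak pT$ with image $T/\mathfrak pT$. By (ii) for $M\to M/\mathfrak pT$, it lifts to $M$ after precomposition with a colinear surjection. The sum of this lift and a colinear map with image $\mathfrak pT$ has image $T$. ∎

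### 4.4. Proof of (3)⇒(2)

Let $\mathfrak a\ne0$ kill the torsion submodule $H_{\mathrm{tors}}$, and put $D=H/H_{\mathrm{tors}}$. The module $D$ is flat. It is a quotient coalgebra of $H$, because $D\otimes D$ and $k$ are torsion-free.

The kernel $J_n$ of $H^n\to D^n$ is killed by $\mathfrak a$. For every module $X$, flatness of $D^n$ gives an exact sequence
$$0\to X\otimes J_n\to X\otimes H^n\to X\otimes D^n\to0.$$
Its first term does not change when $X$ is replaced by $X/\mathfrak aX$. Hence
$$X\otimes H^n=(X\otimes D^n)\times_{(X/\mathfrak aX)\otimes D^n}\bigl((X/\mathfrak aX)\otimes H^n\bigr).\tag{4.4}$$
Taking $n=1,2$ gives two consequences.

- A $D$-coaction on $X$ and an $H$-coaction on $X/\mathfrak aX$ that induce the same $D$-coaction on $X/\mathfrak aX$ come from a unique $H$-coaction on $X$.
- A linear map of $H$-comodules is $H$-colinear if it is $D$-colinear and its reduction modulo $\mathfrak a$ is $H$-colinear.

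Now let $T$ be any invariant submodule of a comodule $M$. Then $\mathfrak aT$ is invariant. Proposition 4.3(i), applied to $M/\mathfrak aT\to M/T$, gives a colinear map $Z\to M/\mathfrak aT$ with image $T/\mathfrak aT$. Replacing $Z$ by $Z/\mathfrak aZ$, we may assume $\mathfrak aZ=0$. Put
$$Y=M\times_{M/\mathfrak aT}Z.$$
Since $D$ is flat, $Y$ is a $D$-comodule and both projections are $D$-colinear. The projection $Y\to M$ has image $T$. The projection $Y\to Z$ is surjective, with kernel $\mathfrak aT\times0=\mathfrak aY$.

So $Y/\mathfrak aY=Z$, and the first consequence makes $Y$ an $H$-comodule. Modulo $\mathfrak a$, the map $Y\to M$ is the $H$-colinear composite $Z\to M/\mathfrak aT\to M/\mathfrak aM$. By the second consequence, $Y\to M$ is $H$-colinear.

Thus $T$ is realizable, and $\mathsf{Com}^H$ is conormal by Lemma 3.1. ∎

## 5. Theorem B: necessity

The implication (2)⇒(1) is Theorem A(a). It remains to prove (1)⇒(3), for which bounded torsion is not needed.

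Assume (1), and fix $\mathfrak p$ and $j$. If $C_{j+1}=0$, then the counit of $C_j$ vanishes, so $C_j=0$. If $\dim C_{j+1}=1$, then $-\,\square_{C_{j+1}}C_j=-\otimes C_j$ is exact and faithful. So assume $\dim C_{j+1}\ge2$. We verify (L) for $C_j\to C_{j+1}$.

**Step 1: invariant submodules of comodules killed by $\mathfrak p^{j+2}$ are realizable.** Let $R=k/\mathfrak p^{j+2}$ and $H_R=R\otimes H$. The $H_R$-comodules are the $H$-comodules killed by $\mathfrak p^{j+2}$.

By Proposition 2.1, a geometric partial $H_R$-comodule is also a geometric partial $H$-comodule, with the same map $q$. A colinear map from $Y$ that realizes $\ker q$ factors through $Y/\mathfrak p^{j+2}Y$. So, by Lemma 3.1, $H_R$ has the globalization property in the category of $R$-modules.

Since $C_0\ne0$, the counit of $H_R$ is surjective, and $H_R\cong R\oplus\ker\varepsilon$. The space $\mathfrak p^{j+1}H_R\cong C_{j+1}$ has dimension at least $2$. Hence some $h\in\ker\varepsilon$ satisfies $\mathfrak p^{j+1}h\neq0$, and then $Rh\cong R$. The ring $R$ is self-injective, so there is $\lambda:H_R\to R$ with $\lambda(h)=1$. Theorem A(b) and Lemma 3.1 now give the claim.

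**Step 2: embedding $C_i$-comodules in $H$-comodules.** Let $V$ be a $C_i$-comodule. Choose a free $k/\mathfrak p^{i+1}$-module $I$ with $\mathfrak p^iI=V$ as a vector space, and let $M$ be the cofree comodule $I\otimes H$.

By (3.3), we have $\mathfrak p^iM=V\otimes C_i$ and $\mathfrak p^i(M\otimes H)=V\otimes C_i\otimes C_i$. Under these identifications $\delta_M$ restricts to $V\otimes\Delta$. Let $\sigma:V\to M$ be the injection given by $\delta_V:V\to V\otimes C_i$. Then $\sigma\otimes H$ factors as
$$V\otimes H\twoheadrightarrow V\otimes C_i\xrightarrow{\ \sigma'\ }M\otimes H,\qquad\text{with $\sigma'$ injective and }\ \delta_M\sigma=\sigma'\delta_V.\tag{5.1}$$
Here $\sigma'=\delta_V\otimes C_i$.

It follows that, for an $H$-comodule $Y$ and a linear map $g:Y\to V$, the map $\sigma g$ is $H$-colinear exactly when the induced map $\bar Y\to V$ is $C_i$-colinear.

**Step 3: property (L).** Let $W$ be a $C_j$-comodule and $\alpha:V\to W$ a surjection of $C_{j+1}$-comodules. Step 2 gives $\sigma_1:W\to M_1$ with $i=j$, and $\sigma_2:V\to M_2$ with $i=j+1$. Put
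$$T=\{(\sigma_1\alpha v,\ \sigma_2v):v\in V\}\subseteq M_1\oplus M_2,$$
so that $T\cong V$.

We claim that $T$ is invariant. For $v\in V$, the elements $\delta_W(\alpha v)$ and $\delta_V(v)$ have the same image in $W\otimes C_{j+1}$. The map
$$V\otimes C_j\to(W\otimes C_j)\times_{W\otimes C_{j+1}}(V\otimes C_{j+1})$$
is surjective, as one sees by choosing linear sections of $\alpha$ and of $C_j\to C_{j+1}$. So some $\xi\in V\otimes H$ maps to both $\delta_W(\alpha v)$ and $\delta_V(v)$. By (5.1), the coaction sends $(\sigma_1\alpha v,\sigma_2v)$ to the image of $\xi$. This proves the claim.

By Step 1, $T$ is the image of a colinear map $Y\to M_1\oplus M_2$. This map has the form $(\sigma_1\alpha g,\sigma_2g)$ for a linear surjection $g:Y\to V$. By Step 2, the induced surjection $\bar g:\bar Y\to V$ is $C_{j+1}$-colinear, and $\alpha\bar g$ is $C_j$-colinear.

This is (L), with $W'=\bar Y$ regarded as a $C_j$-comodule. Lemma 3.3 completes the proof of Theorem B. ∎

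## 6. Hopf algebras and group schemes

**Proof of Corollary C.** If $H$ is a Hopf algebra, then $\mathfrak pH+H[\mathfrak p^j]$ is an ideal stable under the antipode. So the maps $C_j\to C_{j+1}$ are surjections of Hopf algebras over a field.

In all three cases $H$ has bounded torsion. In (c) this holds because $H_{\mathrm{tors}}$ is an ideal of a noetherian ring. By Theorem B it suffices to apply three known results about a surjection $C\to D$ of Hopf algebras over a field.

(a) If $C$ is finite-dimensional, then $C^*$ is free over its Hopf subalgebra $D^*$ [NZ]. So $C$ is a direct sum of copies of $D$ as a $D$-comodule, and $C\to D$ is faithfully coflat.

(b) If $C$ is cocommutative, then $C\to D$ is faithfully coflat [M, Theorem 1.3].

(c) If $C$ is commutative and finitely generated as an algebra, then $C\to D$ is faithfully coflat if and only if $\operatorname{Spec}C/\operatorname{Spec}D$ is affine [T, Theorem 10]. ∎

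**Example 6.1.** Let $p$ be a prime, and write $\begin{pmatrix}a&b\\c&d\end{pmatrix}$ for the coordinates on $SL_2$ over $\mathbb Z$. Consider the two non-flat closed subgroup schemes
$$G=\{pb=pc=0\},\qquad G'=\{pc=0\}.$$
Their towers are constant at primes other than $p$. At $p$, both towers start with $SL_{2,\mathbb F_p}$. For $j\ge1$, the group $G_j$ is the diagonal torus and $G'_j$ is the upper triangular subgroup.

The quotient of $SL_2$ by the torus is affine, while its quotient by the triangular subgroup is $\mathbb P^1$. So $\mathcal O(G)$ has the globalization property and $\mathcal O(G')$ does not.

**Example 6.2.** The Hopf algebra $H=\mathbb Z[y]/(y^2,2y)$, with $y$ primitive, has the globalization property by Corollary C(a). However, $\mathsf{Com}^H$ is not abelian.

Indeed, give $\mathbb Z$ the trivial coaction. Then $2:\mathbb Z\to\mathbb Z$ is a monomorphism of comodules. The map $2\varepsilon:H\to\mathbb Z$ is colinear and vanishes in the cokernel $\mathbb Z/2$, but $\varepsilon$ is not colinear. So this monomorphism is not the kernel of its cokernel.

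Theorem A also applies over arbitrary base rings. Following [SV3, §4], where the base is a field, a *Hopf partial comodule* over a bialgebra $B$ is a geometric partial comodule over the coalgebra $B$ in the monoidal category of right $B$-modules.

**Corollary 6.3.** *Over any Hopf algebra $B$ over any commutative ring $k$, every Hopf partial comodule is globalizable.*

*Proof.* The global comodules here are the Hopf modules. The fundamental theorem of Hopf modules needs no flatness [BW, §15], and it says that their category is equivalent to the category of $k$-modules. So it is abelian, and Theorem A(a) applies. ∎

## 7. Counterexamples: proof of Theorem D

Let $k$ be a commutative ring and $B$ a $k$-module. Let
$$H_B=kg\oplus kx\oplus B,$$
where $g$ is grouplike, and $\Delta v=v\otimes g+g\otimes v$ and $\varepsilon(v)=0$ for $v\in kx\oplus B$. This cocommutative coalgebra satisfies the hypothesis of Theorem A(b), with $h=x$. So it fails the globalization property as soon as some invariant submodule is not realizable.

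An $H_B$-coaction on $Y$ has the form
$$y\mapsto y\otimes g+a(y)\otimes x+b(y),$$
where $a:Y\to Y$ and $b:Y\to Y\otimes B$ satisfy
$$a^2=0,\qquad ba=0,\qquad(a\otimes B)b=0,\qquad(b\otimes B)b=0.$$

Choose $t\in k$ and $\beta\in B$ with $t\beta=0$. Make $M=k^3$ a comodule by setting $b(e_1)=e_2\otimes\beta$ and $a(e_2)=te_3$, with all other values of $a$ and $b$ on the basis equal to zero. The submodule
$$T=ke_1\oplus ke_2\oplus kte_3$$
is invariant.

Suppose that $T$ is the image of a colinear map $f=(f_1,f_2,f_3):Y\to M$, and choose $y$ with $f(y)=e_1$. Then
$$f_3(Y)\subseteq tk,\qquad f_3a=tf_2,\qquad(f_2\otimes B)b(y)=\beta.\tag{7.1}$$

**Proof of Theorem D(a).** Over a von Neumann regular ring every module is flat, so Theorem A(a) applies.

Conversely, suppose all $k$-coalgebras have the globalization property. Let $t\in k$, and take $B=k/tk$ and $\beta=1$. Then $T$ is realizable, so (7.1) holds. Write $b(y)=z\otimes1$. Then $f_2(z)\in1+tk$, and $(a\otimes B)b=0$ gives $a(z)\in tY$. Hence
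$$tf_2(z)=f_3a(z)\in t^2k,$$
so $t\in t^2k$. As $t$ was arbitrary, $k$ is von Neumann regular. ∎

**Proof of Theorem D(b).** Take $k=\mathbb Z$, $B=\mathbb Q/\mathbb Z$, $t=2$ and $\beta=\frac12$. Since $B$ is divisible, $C_j(p)=\mathbb F_pg\oplus\mathbb F_px$ for all $p$ and $j$. So (3) holds.

If $T$ were realizable, (7.1) would give $f_3=2\varphi$ and $f_2=\varphi a$ for a linear map $\varphi:Y\to\mathbb Z$. Then
$$\beta=(\varphi\otimes B)(a\otimes B)b(y)=0,$$
a contradiction. So (1) fails. ∎

We end with an explicit non-globalizable partial comodule whose underlying module is $\mathbb Z$.

**Example 7.1.** Let $k=\mathbb Z$ and $B=\mathbb Z/2$, and write $H=H_B$. Give $\mathbb Z/4$ the coaction $n\mapsto n\otimes(g+2x)$. Define $q:H\to\mathbb Z/4$ by
$$q(g)=2,\qquad q(x)=1,\qquad q(B)=0.$$
This map is colinear, and $(\varepsilon,q):H\to\mathbb Z\oplus\mathbb Z/4$ is surjective. By Proposition 2.1 we obtain a geometric partial comodule with $X=\mathbb Z$ and $X\bullet H=\mathbb Z\oplus\mathbb Z/4$.

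Let $f=f_1g+f_2x+f_3:Y\to H$ be colinear with $qf=0$. Colinearity gives
$$f_1a=f_2,\qquad f_2a=0,\qquad f_3=(f_1\otimes B)b.$$
Since $qf=0$, we have $2f_1+f_2=4\varphi$ for some $\varphi:Y\to\mathbb Z$. Composing with $a$ gives $f_2=2\varphi a$, and hence $f_1=2\varphi-\varphi a$. Since $2B=0$ and $(a\otimes B)b=0$, we get $f_3=0$.

But $B\subseteq\ker q$. So $\ker q$ is not realizable, and $X$ is not globalizable.
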